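\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{oques}[thm]{Open question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\pdim}{dim_P}
\DeclareMathOperator{\adim}{dim_A}
\DeclareMathOperator{\ldim}{dim_L}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\lbdim}{\underline{dim}_B}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title[Polynomial iterated function systems without a box dimension]{Polynomial iterated function systems on the line without a box dimension}
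\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct finitely many strictly increasing polynomial contractions of an interval whose attractor has five different values for its lower, Hausdorff, lower box, upper box and Assouad dimensions. This answers, on the line and with real-analytic maps, two questions of Baker, Banaji, Feng, Lai and Xiong about differentiable contractions. A single critical point of a single map suffices to bring the Hausdorff, lower box and upper box dimensions arbitrarily close to $0$, $1/2$ and $1$.

We also identify the obstruction. For injective real-analytic contractions whose cylinders shrink at a bounded rate, with arbitrary overlaps and critical points, the Hausdorff and packing dimensions are equal. The box dimensions agree with them unless the attractor contains a finite set which can be left only through critical points.
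\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X\subset\R^d$ be closed. A finite family $\Phi=\{\phi_i\}$ of contractions from $X$ to $X$ is called an iterated function system (IFS) on $X$. Its {\bf attractor} is the only non-empty compact set $K\subset X$ with $K=\bigcup_i\phi_i(K)$; see \cite{Hutch}. One always has $\hdim K\le\lbdim K\le\ubdim K$, and a basic problem is to decide which assumptions on the maps force equality.

On the line the known results point to smoothness as the deciding factor. Falconer \cite{Fal89} proved that the three dimensions agree for all self-similar sets, with no assumption on overlaps. Barreira \cite{Bar} and Gatzouras and Peres \cite{GP} proved the same for $C^1$ conformal repellers. Feng and Hu \cite[Theorem~8.1]{FH} proved it for all $C^1$ conformal IFSs, which on the line means $C^1$ maps whose derivatives do not vanish. In the other direction, Baker, Banaji, Feng, Lai and Xiong \cite{BBFLX} found two bi-Lipschitz contractions of $\R$ whose attractor has distinct lower, Hausdorff, lower box, upper box and Assouad dimensions. In \cite[Section~1.5]{BBFLX} they asked whether differentiability rules this out.

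\begin{ques}\label{q}
Suppose that the maps of an IFS are differentiable.
\begin{itemize}
\item[(a)] Must the attractor have a box dimension?
\item[(b)] If the IFS acts on $\R$, must the Hausdorff and lower box dimensions of the attractor be equal?
\end{itemize}
\end{ques}

Very recently Banaji \cite{Ban} answered (a) negatively in $\R^d$ for $d\ge3$, by constructing a self-affine set with no box dimension. His construction uses three coordinates and two different contraction rates. Non-existence of the box dimension was known earlier for invariant sets of non-conformal toral endomorphisms \cite{Jurga}, and for conformal systems with infinitely many maps \cite{BR}; see also \cite{MU}. None of these examples is the attractor of finitely many differentiable maps of the line.

\subsection{Attractors with distinct dimensions}

Our main result is that both parts of Question~\ref{q} have a negative answer on the line, even for polynomials. The dimensions involved are defined in Section~\ref{S2}.

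\begin{thm}\label{t:main}
Let $0<\epsilon<1/4$. There is an IFS on $[0,1]$ consisting of strictly increasing polynomials whose attractor $K$ satisfies
\[
0=\ldim K<\hdim K<\epsilon,\qquad \bigl|\lbdim K-\tfrac12\bigr|<\epsilon,\qquad 1-\epsilon<\ubdim K<\adim K=1.
\]
In particular these five dimensions are distinct. There is also an IFS of strictly increasing real-analytic contractions of $\R$ with the same properties.

In both cases, if the requirement $\ldim K=0$ is dropped, one can arrange that all the derivatives are positive everywhere, except for that of one map at one point.
\end{thm}

By the theorem of Feng and Hu, this last critical point cannot be removed.

\begin{rem}\label{r:explicit}
Here is an explicit example with five maps. Put $\theta=\sum_{j\ge1}2^{-j!}$ and take
\[
x\mapsto\frac x2\sum_{j=0}^{49}\Bigl(-\frac{cx}{16}\Bigr)^j\quad\bigl(c\in\{0,1,\theta,1+\theta\}\bigr),
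\qquad x\mapsto1-\frac{1-x^{36}}{36\cdot2^{24}}.
\]
The attractor satisfies $\hdim K<0.09$, $0.49\le\lbdim K<0.63$ and $\ubdim K>0.64$.
\end{rem}

Theorem~\ref{t:main} will be deduced from the quantitative Theorem~\ref{t:quant}. The construction works as follows. All maps but one fix $0$, and there they agree to high order with M\"obius maps $x\mapsto x/(2+cx)$. In the coordinate $y=1/x$ these become the expanding maps $y\mapsto2y+c$. Compositions of length $n$ therefore scatter a single point over exponentially many positions in $[0,2^{-n}]$. This makes both box dimensions large.

Falconer's argument would turn these points into a subset of large Hausdorff dimension, by mapping them away from $0$ at bounded cost and repeating. In our system the only way to leave $0$ is through the remaining map, which has a critical point of high order there. So the Hausdorff dimension stays small.

Finally, the number of positions which can be distinguished at a given scale is governed by the sums $P+Q\theta$ with integers $0\le P,Q<2^n$. For a Liouville number $\theta$, these sums are well separated for some $n$, and collapse onto few values for others. This separates the two box dimensions.

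The use of digits $a+b\theta$ with $\theta$ Liouville is due to Banaji \cite{Ban}. Baker, Fraser and M\'ath\'e \cite{BFM} used overlapping similarities in higher dimensions, including ones with a common fixed point, to produce inhomogeneous attractors of unexpectedly large box dimension. M\"obius contractions with a common fixed point appear in Solomyak \cite{Sol}. What is new here is that nonlinearity and a critical point together replace the extra coordinates.

\subsection{Further results}

\subsubsection{Exceptional points}
In our examples the excess of box dimension is concentrated at the point $0$, and the packing dimension is small. We show that this is a general phenomenon.

For a word $w=i_1\ldots i_n$, write $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_n}$. Call $x\in K$ {\bf exceptional} if
\[
O(x)=\{\phi_w(x)\colon w\text{ is a word with }\phi_w'(x)\ne0\}
\]
is finite, and let $\cE$ be the set of exceptional points. This notion is modelled on the exceptional sets of rational maps studied by Makarov and Smirnov \cite{MS}.

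\begin{thm}\label{t:structure}
Let $\Phi$ be an IFS of injective real-analytic contractions of a compact interval $I$, and suppose that its attractor $K$ is not a single point.
\begin{itemize}
\item[(i)] The set $\cE$ is finite, and
\[
\pdim K=\sup\{\ubdim F\colon F\subset K\setminus\cE\text{ compact}\}.
\]
\item[(ii)] Suppose in addition that
\begin{equation}\label{e:R}
\inf_{w,i}\frac{|\phi_{wi}(I)|}{|\phi_w(I)|}>0,
\end{equation}
where $w$ ranges over words and $i$ over letters. Then $\hdim K=\pdim K$. If moreover $\cE=\varnothing$, then $\hdim K=\lbdim K=\ubdim K$.
\end{itemize}
\end{thm}

No separation is assumed. Condition \eqref{e:R} holds when there are no critical points, by bounded distortion. It also holds for the polynomial systems with one critical point which we construct, and for these $\cE=\{0\}$; see Proposition~\ref{p:R}. So the hypothesis $\cE=\varnothing$ cannot be omitted.

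\subsubsection{Rational coefficients}
The example of Remark~\ref{r:explicit}, like that of \cite{Ban}, involves a Liouville number. None is needed for Question~\ref{q}(b). None is needed for Question~\ref{q}(a) either, if we work in $\R^3$ and allow non-injective maps.

\begin{thm}\label{t:rational}
\leavevmode
\begin{itemize}
\item[(i)] The attractor of the IFS
\[
\Bigl\{\frac x2,\quad\frac x2-\frac{x^2}{16},\quad1-\frac{1-x^{10}}{10240}\Bigr\}
\]
on $[0,1]$ satisfies $\hdim K\le1/5<1/4\le\lbdim K$.
\item[(ii)] There is an IFS on a cube in $\R^3$, consisting of six polynomial maps with rational coefficients, whose attractor has no box dimension.
\end{itemize}
\end{thm}

\subsection{Open questions}
We have not been able to remove \eqref{e:R} from Theorem~\ref{t:structure}(ii). The difficulty comes from orbits which pass repeatedly through, or very close to, critical points.

\begin{oques}
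Are the Hausdorff and packing dimensions equal for every IFS of real-analytic contractions of an interval?
\end{oques}

We also do not know whether a polynomial IFS on an interval with algebraic coefficients can fail to have a box dimension. In all our analytic examples on the line the maps overlap heavily, and the lower box dimension is at least about $1/2$ whenever we prove that it differs from the upper one. It would be interesting to know whether these features are necessary.

\subsection{Structure of the paper}
Section~\ref{S2} fixes notation. In Section~\ref{S3} we estimate the dimensions for a class of $C^1$ systems. In Section~\ref{S4} we find polynomial and analytic members of this class and prove Theorem~\ref{t:main}. Theorems~\ref{t:structure} and~\ref{t:rational} are proved in Sections~\ref{S5} and~\ref{S6}.

\section{Notation and definitions of the dimensions}\label{S2}

We write $|E|$ for the diameter of $E$, and $N_r(E)$ for the least number of sets of diameter at most $r$ which cover $E$. A set is $r$-separated if its distinct points are at distance at least $r$. The notation $A\lesssim B$ means $A\le CB$, where $C$ does not depend on the scales, words or points under consideration. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

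The {\bf lower} and {\bf upper box dimensions} $\lbdim E$ and $\ubdim E$ are the lower and upper limits of $\log N_r(E)/\log(1/r)$ as $r\to0$. The {\bf Assouad dimension} $\adim E$ is the infimum of those $s$ for which
\[
N_r(E\cap B(x,R))\lesssim(R/r)^s\qquad(x\in E,\ 0<r<R\le|E|).
\]
The {\bf lower dimension} $\ldim E$ is the supremum of those $s$ for which the reverse inequality holds. For the Hausdorff dimension $\hdim$ and the packing dimension $\pdim$ we refer to \cite{Fal}. We use three standard facts.

\begin{itemize}
\item[(F1)] Packing dimension is countably stable, is not increased by Lipschitz maps, and lies between $\hdim$ and $\ubdim$.
\item[(F2)] If $K$ is compact and $\ubdim(K\cap V)\ge t$ for every open set $V$ meeting $K$, then $\pdim K\ge t$ \cite[Lemma~2.8.1]{BP}.
\item[(F3)] Suppose that $N$ contractions of a compact interval have disjoint images, and that each satisfies $|\psi(x)-\psi(y)|\ge b|x-y|$, where $b>0$. Then their attractor has Hausdorff dimension at least $\log N/\log(1/b)$ \cite[Proposition~9.7]{Fal}.
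\end{itemize}

\section{Systems with a common fixed point}\label{S3}

In this section $I=[0,1]$. Fix integers $k\ge0$, $M\ge2$, $\ell\ge2$ and numbers $h,\eta\in(0,1)$ such that
\begin{equation}\label{e:par}
\ell h\ge k+2,\qquad\eta^h\le\tfrac14.
\end{equation}
In particular $\eta\le1/4$. Put
\[
\kappa=\frac1{4(k+1)},\qquad\theta_0=1,\qquad\theta_i=\sum_{j=1}^\infty2^{-i\cdot j!}\in(0,1)\quad(1\le i\le k).
\]
Let $\cA=\{0,1\}^{k+1}$. For $a=(a_0,\dots,a_k)\in\cA$ define
\[
c_a=\kappa\sum_{i=0}^ka_i\theta_i\in[0,\tfrac14],\qquad m_a(x)=\frac{x}{2+c_ax}.
\]

\begin{defn}
An IFS $\{f_a\}_{a\in\cA}\cup\{g\}$ of $C^1$ maps of $I$ is {\bf admissible} if the following hold for some $C\ge1$.
\begin{itemize}
\item[(A1)] For all $a\in\cA$ and $x\in I$,
\[
0<f_a'(x)\le\tfrac12\qquad\text{and}\qquad|f_a(x)-m_a(x)|\le Cx^{M+1}.
\]
Moreover $f_a(x)=x/2$ when $a=(0,\dots,0)$.
\item[(A2)] $g(1)=1$, $0\le g'(x)\le\eta x^{\ell-1}$ on $I$, and $g'>0$ on $(0,1)$.
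\end{itemize}
\end{defn}

\begin{thm}\label{t:quant}
The attractor $K$ of an admissible IFS satisfies
\begin{itemize}
\item[(i)] $0<\hdim K\le\pdim K\le h$;
\item[(ii)] $\displaystyle\frac12-\frac1{2M}\le\lbdim K\le\frac12+h+\frac{k+1}M$;
\item[(iii)] $\displaystyle\frac{k+1}{k+2+\frac{2(k+1)}{M-1}}\le\ubdim K\le\frac{k+1+h}{k+2}$;
\item[(iv)] $\adim K=1$.
\end{itemize}
\end{thm}

The proof occupies the rest of this section.

\subsection{Preliminaries}
For $w=a^{(1)}\ldots a^{(n)}\in\cA^n$, let $f_w$ and $m_w$ be the corresponding compositions. Both fix $0$ and are $2^{-n}$-Lipschitz on $I$. Put $T=g(K)\subset[3/4,1]$. Any coding of a point of $K$ either avoids $g$ or has a first occurrence of $g$. Hence
\begin{equation}\label{e:dec}
K=\{0\}\cup\bigcup_{n\ge0}K_n,\qquad\text{where}\quad K_n=\bigcup_{w\in\cA^n}f_w(T)\subset[0,2^{-n}].
\end{equation}
Since $g(1)=1$ and $x/2$ is one of the maps, $2^{-p}\in K$ for every integer $p\ge0$.

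From $1/m_a(x)=2/x+c_a$ we obtain
\begin{equation}\label{e:mob}
m_w(x)=\frac{x}{2^n+\tau(w)x},\qquad\tau(w)=\kappa\sum_{i=0}^kP_i\theta_i\in[0,2^{n-2}],
\end{equation}
where $P_i=\sum_{j=1}^n2^{j-1}a_i^{(j)}$. The map $w\mapsto(P_0,\dots,P_k)$ is a bijection from $\cA^n$ to $\{0,\dots,2^n-1\}^{k+1}$.

\begin{lem}\label{l:approx}
If $w\in\cA^n$ and $x\in I$, then $|f_w(x)-m_w(x)|\le4C2^{-n}x^{M+1}$.
\end{lem}

\begin{proof}
Let $x_j=f_{a^{(j+1)}\ldots a^{(n)}}(x)$, so that $x_j\le2^{-(n-j)}x$. Write $w_j=a^{(1)}\ldots a^{(j)}$. Telescoping gives
\[
f_w(x)-m_w(x)=\sum_{j=1}^n\Bigl(m_{w_{j-1}}\bigl(f_{a^{(j)}}(x_j)\bigr)-m_{w_{j-1}}\bigl(m_{a^{(j)}}(x_j)\bigr)\Bigr).
\]
The $j$-th term has modulus at most $2^{-(j-1)}Cx_j^{M+1}\le2C2^{-n}2^{-(n-j)M}x^{M+1}$. Now sum over $j$.
\end{proof}

\subsection{Hausdorff and packing dimensions}
The next lemma is the only place where the critical point of $g$ is used.

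\begin{lem}\label{l:T}
$N_r(T)\le2r^{-h}$ for all $0<r\le1$.
\end{lem}

\begin{proof}
Put $L_n=\eta2^{-\ell n}$ and let $w\in\cA^n$. On $f_w(I)\subset[0,2^{-n}]$ we have $g'\le\eta2^{-(\ell-1)n}$. So $g\circ f_w$ is $L_n$-Lipschitz, and it maps $I$ into $[g(0),g(0)+L_n]$.

Apply $g$ to \eqref{e:dec}. The point $g(0)$ and all the sets $g(K_n)$ with $L_n\le r$ lie in one interval of length $r$. Therefore
\begin{equation}\label{e:rec}
N_r(T)\le1+\sum_{n\colon L_n>r}2^{(k+1)n}N_{r/L_n}(T).
\end{equation}
By \eqref{e:par}, $\sum_{n\ge0}2^{(k+1)n}L_n^h\le2\eta^h\le1/2$.

If $\eta\le r\le1$, the sum in \eqref{e:rec} is empty and the lemma holds. Suppose that it holds on $[\eta^j,1]$, and let $\eta^{j+1}\le r<\eta^j$. Each $r/L_n$ appearing in \eqref{e:rec} lies in $[\eta^j,1]$. Hence $N_r(T)\le1+r^{-h}\le2r^{-h}$, completing the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quant}(i)]
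By \eqref{e:dec}, $K\setminus\{0\}$ is a countable union of Lipschitz images of $T$. So $\pdim K\le h$ by Lemma~\ref{l:T} and (F1).

The maps $x\mapsto g(x/2)/2$ and $x\mapsto g(x/2)/4$ are compositions of maps of the IFS. They send $[\frac18,\frac12]$ into its disjoint subintervals $[\frac38,\frac12]$ and $[\frac3{16},\frac14]$, and their derivatives are positive on $[\frac18,\frac12]$. So $\hdim K>0$ by (F3).
\end{proof}

\subsection{Lower bounds for the box and Assouad dimensions}

\begin{lem}\label{l:sep}
Let $W\subset\cA^n$ and $0<\delta\le1$. Suppose that $|\tau(w)-\tau(w')|\ge\delta$ for all distinct $w,w'\in W$. Let $p$ be the least integer with
\[
2^{p(M-1)}\ge64C2^n/\delta.
\]
Then $K$ has a $\delta2^{-2(n+p)-3}$-separated subset of cardinality $\#W$ and diameter at most $2^{-n-2p}$.
\end{lem}

\begin{proof}
By \eqref{e:mob}, $m_w(2^{-p})=1/(2^{n+p}+\tau(w))$, and the denominator lies in $[2^{n+p},2^{n+p+1}]$. So for distinct $w,w'\in W$,
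\[
\delta2^{-2(n+p)-2}\le|m_w(2^{-p})-m_{w'}(2^{-p})|\le2^{-n-2p-2}.
\]
By Lemma~\ref{l:approx} and the choice of $p$,
\[
|f_w(2^{-p})-m_w(2^{-p})|\le4C2^{-n-p(M+1)}\le\delta2^{-2(n+p)-4}.
\]
The points $f_w(2^{-p})$, $w\in W$, lie in $K$ and have the required properties.
\end{proof}

\begin{proof}[Proof of (iv) and of the lower bound in (ii)]
Let $W$ consist of the $2^n$ words in $\cA^n$ with $P_i=0$ for all $i\ge1$. We may take $\delta=\kappa$, and then $p=n/(M-1)+O(1)$. Lemma~\ref{l:sep} gives $2^n$ points of $K$ which are $r_n$-separated, where
\[
r_n=\kappa2^{-2(n+p)-3}\asymp2^{-2nM/(M-1)}.
\]
Since $r_{n+1}\asymp r_n$, we get $\lbdim K\ge(M-1)/(2M)$. The points lie in an interval of length $\lesssim2^nr_n$, so $\adim K=1$.
\end{proof}

\begin{proof}[Proof of the lower bound in (iii)]
Let $j$ be large, and put $n=j!$ and $q=2^{k(j-1)!}$. For $1\le i\le k$ there is an integer $b_i$ with
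\[
\theta_i=\frac{b_i}q+2^{-in}+\epsilon_i,\qquad0\le\epsilon_i\le2^{1-(j+1)n}.
\]
Let $W$ consist of the words in $\cA^n$ for which $P_1,\dots,P_k$ are divisible by $q$. Then
\[
\#W=2^{(k+1)n}q^{-k}=2^{(k+1-o(1))n}\qquad\text{as }j\to\infty.
\]
For $w\in W$,
\[
\frac{\tau(w)}\kappa=\Bigl(P_0+\sum_{i=1}^k\frac{P_ib_i}q\Bigr)+\sum_{i=1}^kP_i2^{-in}+\sum_{i=1}^kP_i\epsilon_i.
\]
The first term is an integer. The second is the number in $[0,1)$ whose digits in base $2^n$ are $P_1,\dots,P_k$. Their sum is thus a multiple of $2^{-kn}$ which determines $P_1,\dots,P_k$, and then also $P_0$. The third term lies in $[0,2^{-kn-1}]$ when $j$ is large.

So Lemma~\ref{l:sep} applies with $\delta=\kappa2^{-kn-1}$ and $p=(k+1)n/(M-1)+O(1)$. It gives $\#W$ points of $K$ which are $r$-separated, where
\[
\log_2(1/r)=\Bigl(k+2+\frac{2(k+1)}{M-1}\Bigr)n+O(1).
\]
Let $j\to\infty$.
\end{proof}

\subsection{Upper bounds for the box dimensions}
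Let $r=2^{-N}$, where $N$ is a positive integer. By \eqref{e:dec}, for every real $\nu\in[0,N]$,
\begin{equation}\label{e:split}
N_r(K)\le2^{N-\nu}+1+\sum_{0\le n<\nu}N_r(K_n).
\end{equation}
By Lemma~\ref{l:T},
\begin{equation}\label{e:crude}
N_r(K_n)\le2\cdot2^{(k+1)n+hN}.
\end{equation}

\begin{proof}[Proof of the upper bound in (iii)]
Take $\nu=(1-h)N/(k+2)$. Then $N-\nu$ and $(k+1)\nu+hN$ both equal $(k+1+h)N/(k+2)$. The bound follows from \eqref{e:split} and \eqref{e:crude}.
\end{proof}

\begin{proof}[Proof of the upper bound in (ii)]
Let $j$ be large, and put
\[
N=(j+1)!,\qquad q=2^{k\cdot j!}=2^{o(N)},\qquad p=\lceil N/M\rceil.
\]
Each $\theta_i$ exceeds a non-negative multiple of $1/q$ by at most $2r$. We claim that
\begin{equation}\label{e:claim}
N_r(K_n)\lesssim q\,2^{N/2+(k+1)p+hN}\qquad(0\le n<N/2).
\end{equation}
For $n\le p$ this follows from \eqref{e:crude}. Suppose that $n>p$ and put $n'=n-p$, so that $K_n=\bigcup_{u\in\cA^{n'}}f_u(K_p)$. Let $u\in\cA^{n'}$ and $x\in K_p\subset[0,2^{-p}]$. By Lemma~\ref{l:approx},
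\[
|f_u(x)-m_u(x)|\le4C2^{-p(M+1)}\le4Cr.
\]
By \eqref{e:mob}, $\tau(u)$ is within $2\kappa k2^{n'}r\le2^{n'}r$ of an element $t$ of
\[
S=(\kappa/q)\Z\cap[0,2^{n'}].
\]
For $t\ge0$, the function $x/(2^{n'}+tx)$ is $2^{-2n'}$-Lipschitz in $t$ and $1$-Lipschitz in $x\in I$. Hence $f_u(x)$ is within $(4C+1)r$ of $x/(2^{n'}+tx)$.

So $K_n$ lies in the $(4C+1)r$-neighbourhood of the union of $\#S$ images of $K_p$ under $1$-Lipschitz maps. As $\#S\lesssim q2^{N/2}$, we get $N_r(K_n)\lesssim q2^{N/2}N_r(K_p)$. Now \eqref{e:crude} gives \eqref{e:claim}.

Insert \eqref{e:claim} into \eqref{e:split} with $\nu=N/2$, and let $j\to\infty$. This completes the proof of Theorem~\ref{t:quant}.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{S4}

\subsection{Polynomial and analytic admissible systems}
Let $f_a$ be the Taylor polynomial of $m_a$ of order $M$ at $0$:
\begin{equation}\label{e:f}
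f_a(x)=\frac x2\sum_{j=0}^{M-1}(-t)^j=m_a(x)\bigl(1-(-t)^M\bigr),\qquad\text{where }t=\frac{c_ax}2.
\end{equation}
Then $2f_a'(x)=\sum_{j=0}^{M-1}(j+1)(-t)^j$. For $x\in[0,1]$ we have $0\le t\le1/8$, so this is an alternating sum with decreasing terms, and $3/8\le f_a'\le1/2$. Thus (A1) holds with $C=1$.

For the remaining map take
\begin{equation}\label{e:g}
g(x)=1-\eta\int_x^1s^{\ell-1}(1-s)^e\,\omega(s)\,ds,\qquad e\in\{0,2\},
\end{equation}
with $\omega\equiv1$. This polynomial satisfies (A2). When $e=0$, its only critical point is $0$.

To obtain contractions of all of $\R$, suppose that $\ell$ is odd and $\eta\le1/8$. Take $\omega(s)=1/(1+s^{\ell+3})$ in \eqref{e:g}. Then $g$ is real-analytic on $\R$ and satisfies (A2), and $0\le g'\le4\eta\le1/2$ on $\R$. The derivative vanishes only at $0$, and at $1$ if $e=2$. Next put
\[
\sigma(x)=\int_0^x\frac{ds}{1+s^{2M}}.
\]
On $\R$ we have $0<\sigma'\le1$ and $|\sigma|\le4/3$. On $[0,1]$ we have $0\le x-\sigma(x)\le x^{2M+1}$. If $|x|\le4/3$, then $|t|\le1/6$ in \eqref{e:f}, so
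\[
|2f_a'(x)-1|\le\sum_{j\ge1}(j+1)6^{-j}<\tfrac12.
\]
Hence $f_a\circ\sigma$ is real-analytic on $\R$, with derivative in $(0,3/4)$. Replace $f_a$ by $f_a\circ\sigma$ for every $a\ne(0,\dots,0)$. We obtain an IFS of strictly increasing real-analytic contractions of $\R$. Its restriction to $[0,1]$ is admissible with $C=2$, and has the same attractor.

\subsection{Lower dimension}
It is known that a superattracting fixed point can destroy uniform perfectness; compare \cite{Stan}. We use this in the following form.

\begin{lem}\label{l:lower}
If $e=2$, $\ell\ge3$ and $\eta\le2^{-\ell}$, then $\ldim K=0$ for both of the systems above.
\end{lem}

\begin{proof}
We have $K\subset[0,\frac12]\cup g(K)$, and $g$ maps $[0,1]$ injectively into $[\frac34,1]$. So $G=(\frac12,g(0))$ is disjoint from $K$, and by induction so is every $g^j(G)$. Write $g^j(G)=(1-a_j,1-b_j)$ and $\rho_j=b_j/a_j$. Then $a_j\le1/2$ and $\rho_0\le2\eta$.

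Since $1/2\le\omega\le1$ on $[0,1]$, for $0\le u\le1/2$ we have
\[
2^{-\ell}\eta u^3/3\le1-g(1-u)\le\eta u^3/3.
\]
Thus $\rho_{j+1}\le2^\ell\rho_j^3$. As $2^\ell(2\eta)^2\le1/2$, induction gives $\rho_{j+1}\le\rho_j/2$. The set $K\cap B(1,a_j/2)$ is covered by a single interval of length $b_j$, and $b_j/a_j\to0$. Hence $\ldim K=0$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h=\epsilon/2$, and choose $k$ with $1/(k+2)<\epsilon/2$. Choose $M$ so large that $(k+1)/M<\epsilon/2$ and the lower bound in Theorem~\ref{t:quant}(iii) exceeds $1-\epsilon$. Take an odd integer $\ell\ge(k+2)/h$, and let $\eta=\min\{4^{-1/h},2^{-\ell}\}$. Then \eqref{e:par} holds.

With $e=2$, Theorem~\ref{t:quant} and Lemma~\ref{l:lower} give all the stated inequalities, for both the polynomial and the global analytic system. With $e=0$, Theorem~\ref{t:quant} still applies, and the only zero of any derivative is that of $g'$ at $0$.
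\end{proof}

Remark~\ref{r:explicit} is the polynomial case with $k=1$, $M=50$, $h=1/12$, $\ell=36$, $\eta=2^{-24}$ and $e=0$.

\section{Exceptional points and the proof of Theorem \ref{t:structure}}\label{S5}

Let $\Phi$ and $I$ be as in Theorem~\ref{t:structure}. We may assume that $|I|=1$, and we write $I_w=\phi_w(I)$. Each $\phi_w'$ has only finitely many zeros in $I$. The maps are injective and $K$ has at least two points, so $K$ is infinite. In particular there are arbitrarily large families of pairwise disjoint intervals $I_w$.

\subsection{Leaving the non-exceptional points}

\begin{lem}\label{l:fix}
There is a non-empty word $\alpha$ such that the fixed point $p$ of $\phi_\alpha$ satisfies $\phi_\alpha'(p)\ne0$.
\end{lem}

\begin{proof}
Choose words $u_0,u_1$ with $I_{u_0}\cap I_{u_1}=\varnothing$. By injectivity, different infinite sequences in the two symbols $u_0,u_1$ code different points. For $L\ge1$, let $X_L$ be the set of points coded by the shifts of the periodic sequence $(u_0^Lu_1)^\infty$. These sets are pairwise disjoint, so one of them contains no zero of $\phi_{u_0}'\phi_{u_1}'$. For this $L$, the word $\alpha=u_0^Lu_1$ works by the chain rule.
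\end{proof}

Fix $\alpha$ and $p$, and put $\lambda=|\phi_\alpha'(p)|\in(0,1)$. Choose $j_0$ so that $\phi_\alpha'$ has no zero in $J_0=\phi_\alpha^{j_0}(I)$. The function $\log|\phi_\alpha'|$ is Lipschitz on $J_0$, and orbits converge to $p$ geometrically. Hence
\begin{equation}\label{e:koenigs}
|(\phi_\alpha^m)'|\asymp\lambda^m\quad\text{on }J_0,\qquad m\ge0.
\end{equation}

\begin{lem}\label{l:return}
Let $F\subset K\setminus\cE$ be compact and let $v$ be a word. There are $b>0$ and a finite set $U$ of words with the following property. For every $x\in F$ there is $u\in U$ such that $|\phi_{vu}'|\ge b$ on $I\cap[x-b,x+b]$.
\end{lem}

\begin{proof}
For $x\in F$ the set $O(x)$ is infinite, so it contains a point at which $\phi_v'\ne0$. Thus $\phi_{vu}'(x)\ne0$ for some word $u$. The lemma follows by continuity and compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}(i)]
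Suppose that $x\ne p$ and $(\phi_\alpha^{j_0})'(x)\ne0$. Then all the points $\phi_\alpha^m(x)$ belong to $O(x)$. They converge to $p$ and, by injectivity, differ from $p$. So $x\notin\cE$. This shows that $\cE$ is finite.

The set $K\setminus\cE$ is a countable union of compact sets. By (F1), $\pdim K$ is at most the supremum in (i).

Conversely, let $F\subset K\setminus\cE$ be compact, and let $V$ be an open set meeting $K$. Choose $v$ with $I_v\subset V$. By Lemma~\ref{l:return}, $F$ is a finite union of sets which are mapped into $K\cap V$ by bi-Lipschitz maps. So $\ubdim(K\cap V)\ge\ubdim F$. By (F2), $\pdim K\ge\ubdim F$.
\end{proof}

\subsection{Hausdorff dimension}
We follow the strategy of \cite{Fal89}, which is to build a separated subsystem out of many disjoint cylinders. In the presence of critical points we must also find a common interval on which many of the corresponding maps have a large derivative.

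\begin{proof}[Proof of Theorem~\ref{t:structure}(ii)]
By part (i), it suffices to prove that $\hdim K\ge t$ whenever $F\subset K\setminus\cE$ is compact and $0<t<\ubdim F$. Indeed, this gives $\hdim K=\pdim K$, and when $\cE=\varnothing$ we can take $F=K$.

By \eqref{e:R} there is $c\in(0,1)$ with $|I_{wi}|\ge c|I_w|$ for all $w$ and $i$. Let $n_\alpha$ be the length of $\alpha$, and put
\[
A=n_\alpha\log(1/c)+\log(1/\lambda).
\]
Fix $\epsilon>0$ and an integer $d\ge2$ with $\epsilon d\log(1/\lambda)\ge2+A\epsilon$. Fix words $v_1,\dots,v_d$ such that the intervals $I_{v_i}$ are pairwise disjoint and contained in $J_0$. Implied constants may depend on all these choices.

For small $r>0$, put
\[
m=\lceil\epsilon\log(1/r)\rceil,\qquad J=\phi_\alpha^m(J_0),\qquad J_i=\phi_\alpha^m(I_{v_i})\subset J\quad(1\le i\le d).
\]
Then $p\in J$. By \eqref{e:koenigs}, $|J|\lesssim\lambda^m$, and the distances between $J_1,\dots,J_d$ are $\gtrsim\lambda^m$.

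\medskip
{\it Step 1. If $r$ is small and $|I_w|\ge cr$, then for some $i\in\{1,\dots,d\}$,}
\begin{equation}\label{e:der}
|\phi_w'|\gtrsim c^{n_\alpha m}r\quad\text{on }J_i.
\end{equation}
There is $\delta>0$ such that every map of $\Phi$ extends holomorphically to the convex set $\{z\in\mathbb C\colon\operatorname{dist}(z,I)<\delta\}$, with derivative of modulus at most $1$. The maps then send this set into itself, so $|\phi_w'|\le1$ on it for every $w$. Let $Q_w$ be the Taylor polynomial of $\phi_w'$ at $p$ of order $d-1$. By Cauchy's estimates,
\begin{equation}\label{e:taylor}
|\phi_w'-Q_w|\lesssim\lambda^{md}\le r^{2+A\epsilon}\quad\text{on }J.
\end{equation}
On the other hand,
\[
\max_J|\phi_w'|\ge|\phi_w(J)|=|I_{w\alpha^{m+j_0}}|\gtrsim c^{n_\alpha m}r\gtrsim r^{1+A\epsilon}.
\]
So for small $r$ we have $\max_J|Q_w|\gtrsim c^{n_\alpha m}r$.

The polynomial $Q_w$ has fewer than $d$ complex zeros. Therefore one of the intervals $J_i$ is at distance $\gtrsim\lambda^m$ from all of them. If $z$ is a zero, $x\in J_i$ and $y\in J$, then
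\[
|y-z|\le|x-z|+|J|\lesssim|x-z|.
\]
Factorising $Q_w$, we obtain $\min_{J_i}|Q_w|\gtrsim\max_J|Q_w|$. Together with \eqref{e:taylor}, this proves \eqref{e:der}.

\medskip
{\it Step 2. A separated subsystem.}
There are arbitrarily small $r$ for which $F$ has a $3r$-separated subset with at least $r^{-t}$ points. For each point $x$ of this subset choose a coding, and let $w$ be its shortest prefix with $|I_w|\le r$. Then $x\in I_w$ and $|I_w|\ge cr$. The resulting intervals $I_w$ are pairwise disjoint.

To each such $w$, Step 1 assigns an index $i$. Lemma~\ref{l:return}, applied to $v_i$, then assigns a word $u$ from a fixed finite set such that $|\phi_{v_iu}'|\gtrsim1$ on $I_w$. Hence there is a set $W$ of these words, with $\#W\gtrsim r^{-t}$, which all have the same $i$ and $u$. The maps
\[
\Psi_w=\phi_\alpha^m\circ\phi_{v_iu}\circ\phi_w,\qquad w\in W,
\]
send $J_i$ into $J_i$. Their images are disjoint by injectivity, and their attractor is contained in $K$. By \eqref{e:koenigs} and \eqref{e:der},
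\[
|\Psi_w'|\gtrsim\lambda^mc^{n_\alpha m}r\gtrsim r^{1+A\epsilon}\quad\text{on }J_i.
\]
Apply (F3) and let $r\to0$ to get $\hdim K\ge t/(1+A\epsilon)$. Since $A$ does not depend on $\epsilon$, we conclude that $\hdim K\ge t$.
\end{proof}

\subsection{The examples with one critical point}

\begin{prop}\label{p:R}
The polynomial IFS given by \eqref{e:f} and $g(x)=1-\eta(1-x^\ell)/\ell$ satisfies \eqref{e:R}, and $\cE=\{0\}$.
\end{prop}

\begin{proof}
Clearly $O(0)=\{0\}$. If $x>0$, then $O(x)$ contains $2^{-n}x$ for all $n$. So $\cE=\{0\}$.

Let $v$ range over finite words in $\cA$. The $f_a$ are smooth contractions with positive derivatives, so the functions $\log f_v'$ are uniformly Lipschitz on $[0,1]$. As $f_v(0)=0$, it follows that $f_v'\asymp f_v(1)$ and $f_v(x)\asymp xf_v(1)$. Hence the functions
\[
\log(g\circ f_v)'=\log\eta+(\ell-1)\log f_v+\log f_v'
\]
are uniformly Lipschitz on $[\frac34,1]$. Each $g\circ f_v$ maps this interval into itself with Lipschitz constant at most $1/4$. Therefore the maps
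\[
\psi=f_{v_0}\circ(g\circ f_{v_1})\circ\dots\circ(g\circ f_{v_n})
\]
have uniformly bounded distortion on $[\frac34,1]$.

Every $\phi_w$ has the form $f_v$ or $\psi\circ g\circ f_v$. Let $L$ be one of the finitely many intervals $\phi_i(I)$. Then $|f_v(L)|\asymp|f_v(I)|$. Since $y^\ell-x^\ell\ge(y-x)^\ell$ for $0\le x\le y$, also
\[
|g(f_v(L))|\ge\frac\eta\ell|f_v(L)|^\ell\asymp\frac\eta\ell f_v(1)^\ell=|g(f_v(I))|.
\]
Applying $\psi$ preserves this comparison, and \eqref{e:R} follows.
\end{proof}

\section{The proof of Theorem \ref{t:rational}}\label{S6}

\begin{proof}[Proof of (i)]
This is the polynomial system of Section~\ref{S4} with $k=0$, $M=2$, $h=1/5$, $\ell=10$, $\eta=2^{-10}$ and $e=0$. Apply Theorem~\ref{t:quant}(i) and (ii).
\end{proof}

\begin{proof}[Proof of (ii)]
The idea is to let a power map generate the sparse sequence of scales which was previously supplied by $\theta$. On $[0,\frac12]^3$ consider the six contractions
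\begin{gather*}
A_{a,b}(x,y,z)=\Bigl(\frac x2,\ \frac y2,\ \frac z4+\frac{ax+by}8\Bigr),\qquad a,b\in\{0,1\},\\
S(x,y,z)=(x^4,y^4,0),\qquad G(x,y,z)=(2^{-1},2^{-10},0).
\end{gather*}
The first five fix the origin. So the attractor $K$ consists of the origin and the images of $(2^{-1},2^{-10},0)$ under compositions of these five maps.

The maps $A_{a,b}$ preserve the ratio $y/x$, and $S$ raises it to the fourth power. Thus every non-zero point of $K$ is the image, under a composition of $n\ge0$ maps $A_{a,b}$, of a point $(2^{-j},2^{-j-D},0)\in K$ with $j\ge1$ and $D\in\{9\cdot4^s\colon s\ge0\}$. These images are exactly the points
\begin{equation}\label{e:pts}
\bigl(2^{-j-n},\ 2^{-j-n-D},\ 2^{-j-2n-1}(P+Q2^{-D})\bigr),\qquad P,Q\in\{0,\dots,2^n-1\}.
\end{equation}

Applying $S$ alone $s$ times shows that the pair $D=9\cdot4^s$, $j=D/9$ occurs. For $n=D$, \eqref{e:pts} then gives $2^{2D}$ points which are $2^{-28D/9-1}$-separated. Hence $\ubdim K\ge9/14$.

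Now let $N=9\cdot4^{s+1}$ and $r=2^{-N}$. Every admissible $D$ satisfies $D\le N/4$ or $D\ge N$. The points \eqref{e:pts} with $j+n>N$ lie within $2r$ of the origin. If $D\ge N$, then replacing $2^{-D}$ by $0$ moves the point by at most $2r$.

So up to an error of $2r$, the set $K$ lies in the union of $\{0\}$ and $O(N^3)$ sets of the following kind. On each, the first two coordinates are constant. The third coordinate lies in $[0,2^{-n}]$, where $n\le N$, and takes at most $2^{n+1+N/4}$ values. Such a set can be covered by
\[
\min\{2^{N-n},\,2^{n+1+N/4}\}\le2\cdot2^{5N/8}
\]
sets of diameter $r$. Letting $s\to\infty$ gives $\lbdim K\le5/8<9/14\le\ubdim K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFLX}
S.~Baker, A.~Banaji, D.-J. Feng, C.-K. Lai and Y.~Xiong.
Distinct dimensions for attractors of bi-Lipschitz iterated function systems.
Preprint, arXiv:2509.22084, 2025.

\bibitem{BFM}
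S.~Baker, J.~M. Fraser and A.~M\'ath\'e.
Inhomogeneous self-similar sets with overlaps.
{\em Ergodic Theory Dynam. Systems}, 39:1--18, 2019.

\bibitem{Ban}
A.~Banaji.
Self-affine sets with distinct lower and upper box dimensions.
Preprint, arXiv:2612.11237, 2026.

\bibitem{BR}
A.~Banaji and A.~Rutar.
Lower box dimension of infinitely generated self-conformal sets.
Preprint, arXiv:2406.12821, 2024.

\bibitem{Bar}
L.~M. Barreira.
A non-additive thermodynamic formalism and applications to dimension theory of hyperbolic dynamical systems.
{\em Ergodic Theory Dynam. Systems}, 16:871--927, 1996.

\bibitem{BP}
C.~J. Bishop and Y.~Peres.
{\em Fractals in probability and analysis}.
Cambridge University Press, 2017.

\bibitem{Fal89}
K.~J. Falconer.
Dimensions and measures of quasi self-similar sets.
{\em Proc. Amer. Math. Soc.}, 106:543--554, 1989.

\bibitem{Fal}
K.~J. Falconer.
{\em Fractal geometry: mathematical foundations and applications}.
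Wiley, third edition, 2014.

\bibitem{FH}
D.-J. Feng and H.~Hu.
Dimension theory of iterated function systems.
{\em Comm. Pure Appl. Math.}, 62:1435--1500, 2009.

\bibitem{GP}
D.~Gatzouras and Y.~Peres.
Invariant measures of full dimension for some expanding maps.
{\em Ergodic Theory Dynam. Systems}, 17:147--167, 1997.

\bibitem{Hutch}
J.~E. Hutchinson.
Fractals and self-similarity.
{\em Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem{Jurga}
N.~Jurga.
Nonexistence of the box dimension for dynamically invariant sets.
{\em Anal. PDE}, 16:2385--2399, 2023.

\bibitem{MS}
N.~Makarov and S.~Smirnov.
On ``thermodynamics'' of rational maps I. Negative spectrum.
{\em Comm. Math. Phys.}, 211:705--743, 2000.

\bibitem{MU}
R.~D. Mauldin and M.~Urba\'nski.
Conformal iterated function systems with applications to the geometry of continued fractions.
{\em Trans. Amer. Math. Soc.}, 351:4995--5025, 1999.

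\bibitem{Sol}
B.~Solomyak.
On nonlinear iterated function systems with overlaps.
Preprint, arXiv:2401.03535, 2024.

\bibitem{Stan}
R.~Stankewitz.
Uniformly perfect analytic and conformal attractor sets.
{\em Bull. London Math. Soc.}, 33:320--330, 2001.

\end{thebibliography}
\end{document}
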